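\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Gauss diagram formulas for the HOMFLYPT polynomial]{A short proof of the
Gauss diagram formulas for the HOMFLYPT polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chmutov and Polyak derived Gauss diagram formulas for all coefficients
of the HOMFLYPT power series from Jaeger's state model. We prove these
formulas directly from the skein relation, for links with any number of
components. The proof consists of a recursion at the first arrow of a
diagram and one induction. Jaeger's model is not used, and it follows as
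a corollary.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{HOMFLYPT polynomial} \cite{HOM,PT} assigns to an oriented link
$L$ an element $P(L)$ of $\Z[a^{\pm1},z^{\pm1}]$. It equals $1$ on the
unknot and obeys the skein relation
\begin{equation}\label{eq:skein}
aP(D_+)-a^{-1}P(D_-)=zP(D_0),
\end{equation}
where the three diagrams differ at one place, in which they have a
positive crossing, a negative crossing, and the oriented smoothing. Its
value on the $m$-component unlink is therefore $\delta^{m-1}$, where
$$\delta:=\frac{a-a^{-1}}{z}\,.$$

Put $a=e^h$ and expand $P(L)=\sum_{k,l}p_{k,l}(L)h^kz^l$. Goussarov
\cite{G} showed that $p_{k,l}$ is a Vassiliev invariant of order at most
$k+l$. Every Vassiliev knot invariant can be computed by a weighted
count of subdiagrams of a Gauss diagram \cite{GPV}; such counts go back
to Polyak and Viro \cite{PV}. Explicit weights were found by Chmutov,
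Khoury and Rossi \cite{CKR} for the Conway polynomial, which is the case
$k=0$, and by Chmutov and Polyak \cite{CP} for all $k$ and $l$. The
latter result is Theorem \ref{th:main} below; see also the book
\cite{CDM}.

The proof in \cite{CP} has two stages. First, the whole skein
computation of $P(L)$ is encoded in a state sum, by a theorem of Jaeger
\cite{J}, and this sum is transferred to Gauss diagrams. Then its terms
are expanded and regrouped into a second state sum, which defines the
weights. Zhang \cite{Z} follows the same route for the Kauffman
polynomial.

Here we dispense with both the first state sum and the regrouping. The
weighted count of subdiagrams satisfies a deletion--smoothing relation
at the \emph{first} arrow of any diagram (Lemma \ref{l:first}), much
like deletion--contraction for the Tutte polynomial. This relation can
be read off from the definition of the weights, and it matches a single
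application of \eqref{eq:skein}. Besides the existence of $P$, the only
topological fact we need is that a descending diagram presents an
unlink.

The induction towards descending diagrams is the classical one of
\cite{H,LM,PT}, which also underlies Jaeger's model. The idea of checking
a Gauss diagram formula against a skein relation appears in \cite{CKR}
and in the work of Brandenbursky \cite{B}. For the Conway polynomial
those authors verify the relation at an arbitrary arrow, by a bijection
that works for all arrow diagrams. For the HOMFLYPT weights the
corresponding statement is false (Example \ref{ex:fail}). Our
observation is that the first arrow suffices.

Sections \ref{s:desc} and \ref{s:gauss} recall the definitions needed to
state the theorem. The entire proof is in Section \ref{s:result}, and
Section \ref{s:examples} contains some small computations.

\section{Ordered and descending diagrams}\label{s:desc}

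A link diagram $D$ is \emph{ordered} if its components are numbered and
each has a base point away from the crossings. The \emph{tracing} of $D$
runs once around the first component, from its base point and along its
orientation, then around the second component, and so on. Call a
crossing \emph{bad} if the tracing reaches it first on the underpass. A
diagram without bad crossings is \emph{descending}. It presents an
unlink \cite{H,LM,PT}, as one sees by letting the height decrease along
the tracing and closing each component vertically over its base point.

Let $x$ be a crossing of sign $\e$. Write $D'$ for the diagram with $x$
switched and $D/x$ for the diagram with $x$ smoothed. Then
\eqref{eq:skein} reads
\begin{equation}\label{eq:step}
P(D)=a^{-2\e}P(D')+\e a^{-\e}z\,P(D/x).
\end{equation}
The diagram $D'$ inherits the ordering of $D$, and $D/x$ is ordered as
in \cite{CP}. If $x$ joins components $i<j$, the merged component takes
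the place and the base point of the $i$-th one. If $x$ is a
self-crossing, the piece containing the old base point keeps that point
and its place, while the other piece is inserted right after it and is
based at the site of $x$. All other components keep their base points
and relative order. In both cases:
\begin{itemize}
\item[$(*)$] \emph{smoothing $x$ does not change the tracing up to the
moment when it first reaches $x$.}
\end{itemize}

\section{Gauss diagrams and their states}\label{s:gauss}

An \emph{ordered arrow diagram} consists of numbered, oriented, based
circles and finitely many arrows with signs $\pm1$. The ends of the
arrows are distinct points of the circles, different from the base
points. Diagrams are taken up to diffeomorphisms preserving all these
data. The \emph{Gauss diagram} of an ordered link diagram has one circle
for each component and one arrow for each crossing. The arrow carries
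the sign of the crossing, and has its tail at the overpass and its head
at the underpass.

A \emph{subdiagram} $A\subseteq G$ is obtained by keeping all circles of
$G$ and erasing some of its arrows. We write $G-x$ for $G$ with the
arrow $x$ erased. Let $\scp{A}{G}$ be the number of subdiagrams of $G$
equal to $A$, and extend this pairing linearly in $A$.

The notions of Section \ref{s:desc} make sense for every ordered arrow
diagram $A$, whether or not it comes from a link. To switch an arrow,
reverse its direction and its sign. To smooth it, remove it, cut the
circles at its two ends, and join the arc entering each end to the arc
leaving the other. The result $A/x$ is ordered by the same rule as
before, so $(*)$ holds. This rule does not refer to the other arrows, so
smoothing commutes with erasing them. The \emph{first arrow} of $A$ is
the one which the tracing reaches first.

A \emph{state} $S$ of $A$ is a set of its arrows. Smooth them one at a
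time, always taking the one that comes first in the current tracing,
which is the order used by the algorithm in \cite[Section 1]{CP}. Denote
the resulting ordered diagram by $A(S)$ and its number of circles by
$c(S)$. For each arrow of $A$, smoothed or not, the two short arcs
entering its ends survive in $A(S)$. The \emph{first passage} of the
arrow is at its head or at its tail according to which of these arcs
comes first in the tracing of $A(S)$.

\section{Gauss diagram formulas for the HOMFLYPT polynomial}\label{s:result}

Given a state $S$ of $A$, Chmutov and Polyak assign to each arrow
$\alpha$ of sign $\e$ the following local weight.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c||c|c}
\text{First passage:} & \text{at the head} & \text{at the tail}\\ \hline\hline
\alpha\in S & \e a^{-\e}z & 0\\ \hline
\alpha\notin S & a^{-2\e}-1 & 0
\end{array}$$
Let $\langle A|S\rangle$ be the product of the local weights of all
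arrows of $A$, and set
$$W(A):=\sum_S\langle A|S\rangle\,\delta^{c(S)-1}.$$

\begin{defn}[\cite{CP}]
Let $w_{k,l}(A)$ be the coefficient of $h^kz^l$ in $W(A)$ after the
substitution $a=e^h$. Put
$$A_{k,l}:=\sum_A w_{k,l}(A)\cdot A,$$
where $A$ runs over the ordered arrow diagrams with $m$ circles.
\end{defn}

All terms of a local weight have total degree at least $1$ in $h$ and
$z$, and all terms of $\delta$ have total degree at least $0$. Hence only
the finitely many diagrams with at most $k+l$ arrows can occur in
$A_{k,l}$.

We treat all $k$ and $l$ at once. For an ordered arrow diagram $H$ put
$$F(H):=\sum_{A\subseteq H}W(A)
 =\sum_{S\subseteq A\subseteq H}\langle A|S\rangle\,\delta^{c(S)-1}.$$

\begin{lem}\label{l:first}
Let $x$ be the first arrow of $H$, and let $\e$ be its sign.
\begin{itemize}
\item[(i)] If $x$ is reached first at its tail, then $F(H)=F(H-x)$.
\item[(ii)] If $x$ is reached first at its head, then
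$$F(H)=a^{-2\e}F(H-x)+\e a^{-\e}z\,F(H/x).$$
\end{itemize}
\end{lem}

\begin{proof}
The pairs $(A,S)$ with $x\notin A$ contribute $F(H-x)$. Let $x\in A$. No
arrow is reached before $x$, so by $(*)$ the tracing of $A(S)$ agrees
with that of $H$ until it reaches $x$. Thus the first passage of $x$ is
at the same end as in $H$. If this end is the tail, the pair contributes
$0$, which proves (i).

Suppose it is the head. If $x\notin S$, then $A(S)-x=(A-x)(S)$, so the
term of $(A,S)$ is $a^{-2\e}-1$ times the term of $(A-x,S)$ in $F(H-x)$.
If $x\in S$, then $x$ is smoothed first and
$A(S)=(A/x)(S\smallsetminus\{x\})$, so the term of $(A,S)$ is
$\e a^{-\e}z$ times the term of $(A/x,S\smallsetminus\{x\})$ in
$F(H/x)$. Each term of $F(H-x)$ and of $F(H/x)$ arises in this way
exactly once. Therefore
\[
F(H)=F(H-x)+(a^{-2\e}-1)F(H-x)+\e a^{-\e}z\,F(H/x).\qedhere
\]
\end{proof}

\begin{thm}[Chmutov--Polyak {\cite[Section 6]{CP}}]\label{th:main}
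Let $D$ be an ordered diagram of an $m$-component link $L$, and let $G$
be its Gauss diagram. Then for all $k$ and $l$
$$p_{k,l}(L)=\scp{A_{k,l}}{G}.$$
\end{thm}

\begin{proof}
The right-hand side is the coefficient of $h^kz^l$ in $F(G)$, so we must
show that $F(G)=P(D)$. We do this for all $m$ together, by induction on
the number of crossings and, when that is fixed, on the number of bad
crossings.

If $D$ is descending, part (i) of the lemma erases all arrows of $G$ one
after another and leaves $m$ bare circles. Hence
$F(G)=\delta^{m-1}=P(D)$.

Otherwise let $x$ be the first bad crossing and $\e$ its sign, and let
$G'$ and $G/x$ be the Gauss diagrams of $D'$ and $D/x$. Let $E$ be the
set of arrows reached before $x$. Each of them is reached first at its
tail, and by $(*)$ the tracings of $G$, $G'$ and $G/x$ agree up to $x$.
So in all three diagrams (i) erases the arrows of $E$ one after another.
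In $G'$, where $x$ is reversed, it then erases $x$ as well. Writing $H$
for $G$ with $E$ erased, we get
$$F(G)=F(H),\qquad F(G')=F(H-x),\qquad F(G/x)=F(H/x).$$
Now $x$ is the first arrow of $H$ and is reached first at its head, so
(ii) becomes
$$F(G)=a^{-2\e}F(G')+\e a^{-\e}z\,F(G/x).$$
The diagram $D'$ has fewer bad crossings than $D$, and $D/x$ has fewer
crossings. By induction $F(G')=P(D')$ and $F(G/x)=P(D/x)$, and
\eqref{eq:step} gives $F(G)=P(D)$.
\end{proof}

\subsection{Jaeger's model as a corollary}
Jaeger's state sum $J(H)$, in the form of \cite[Section 4]{CP}, is
defined like $W(H)$, except that the row $\alpha\notin S$ of the table
has the entries $a^{-2\e}$ and $1$. Sorting its states according to
whether they contain the first arrow shows, as in Lemma \ref{l:first},
that $J$ satisfies (i) and (ii). Since $J=F$ on diagrams without arrows,
induction on the number of arrows gives $J=F$ on all ordered arrow
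diagrams. For Gauss diagrams of links this recovers Jaeger's formula
$J(G)=P(L)$. It also shows that Theorem \ref{th:main} holds for
non-realizable diagrams when, as in \cite{CP}, their polynomial is
defined to be $J$.

\section{Examples in low degree}\label{s:examples}

We record each circle as the word read from its base point, writing $i$
for the tail and $\bar i$ for the head of the $i$-th arrow. Circles are
separated by vertical bars. For instance, smoothing arrow $1$ turns
$(\bar1\,U\,1\,V)$ into $(V\,|\,U)$. Let $\e_i$ be the sign of the
$i$-th arrow, and put $v_i:=\e_ia^{-\e_i}z$. Note that
$a^{-2\e_i}-1=-v_i\delta$.

\begin{ex}
The trefoil with three negative crossings has the Gauss diagram
$G=(1\,\bar2\,3\,\bar1\,2\,\bar3)$. Lemma \ref{l:first} gives
\begin{align*}
F(G)=F(\bar2\,3\,2\,\bar3)&=a^2F(3\,\bar3)-az\,F(\bar3\,|\,3)\\
&=a^2-az(a^2\delta-az)=2a^2-a^4+a^2z^2.
\end{align*}
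\end{ex}

\begin{ex}
The terms with $A=H$ in the proof of the lemma give a recursion for the
weights themselves. If the first arrow of $A$ is numbered $1$, then
$W(A)=0$ when it is reached first at its tail, and otherwise
$$W(A)=v_1\bigl(W(A/1)-\delta\,W(A-1)\bigr).$$
So a diagram with a single arrow has weight $0$ if both ends of the
arrow lie on one circle, whereas $W(1\,|\,\bar1)=0$ and
$W(\bar1\,|\,1)=v_1(1-\delta^2)$. It follows that the only diagrams with
one circle, two arrows and non-zero weight are $(\bar1\,2\,1\,\bar2)$,
for which
$$W(\bar1\,2\,1\,\bar2)=v_1v_2(1-\delta^2)
 =\e_1\e_2(z^2-4h^2)+\text{terms of higher degree}.$$
For knots we obtain the Polyak--Viro formula \cite{PV} and its
companion:
$$A_{0,2}=\sum_{\e_1,\e_2}\e_1\e_2\cdot(\bar1\,2\,1\,\bar2),
\qquad A_{2,0}=-4A_{0,2}.$$
(The value $A_{2,0}=0$ stated in Section 7 of the arXiv version of
\cite{CP} is a slip: the trefoil above has $p_{2,0}=-4$.)
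\end{ex}

\begin{ex}\label{ex:fail}
On arrow diagrams, $F$ need not satisfy \eqref{eq:skein} at an arbitrary
arrow. Consider the non-realizable diagrams
$$G_+=(\bar1\,3\,1\,\bar2\,\bar3\,2),\qquad
  G_-=(\bar1\,3\,1\,2\,\bar3\,\bar2),\qquad
  G_0=(\bar1\,3\,1\,|\,\bar3),$$
in which arrow $2$ is positive, negative, and smoothed, respectively.
Lemma \ref{l:first} gives $F(G_\pm)=a^{-2\e_1}+v_1F(\bar3\,|\,3)$ and
$F(G_0)=a^{-2\e_1}\delta+v_1\delta^2$. Hence
$$aF(G_+)-a^{-1}F(G_-)-zF(G_0)=z\,\delta\,v_1v_3(1-\delta^2)\neq0.$$
This defect vanishes at $a=1$, in agreement with \cite{CKR,B}.
\end{ex}

\end{document}
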